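\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dvh}{\mathrm{div}_h\,}
\newcommand{\nablah}{\nabla_h}
\newcommand{\deltah}{\Delta_h}
\newcommand{\idx}{\,d\vec{x}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{(#1,#2)_{\mathbb H}}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the asymptotic stability of the equilibrium for a compressible atmospheric primitive model with physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Titi, and Xin proved that small perturbations of the equilibrium of a viscous compressible primitive model with physical vacuum generate global strong solutions, which decay exponentially if the adiabatic exponent satisfies $\gamma>4/3$. We give a short and self-contained proof of both results. It rests on the observation that the horizontal energy estimates close by themselves. One linear estimate gives global existence and decay when applied to Galerkin approximations, and it gives uniqueness and the bounds on the temporal derivative when applied to differences. The vertical derivatives are then read off from the equation. The argument yields exponential decay for every $\gamma>1$, and higher order bounds that are uniform in time.

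\bigskip
{\par\noindent\bf Keywords:} Compressible primitive equations, Physical vacuum, Free boundary problem, Asymptotic stability, Tangential energy estimates
{\par\noindent\bf MSC2020:} 35Q35, 35B40, 76N10, 86A10
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hydrostatic flows with physical vacuum}

Consider an isentropic gas with density $\rho$ and pressure $\rho^\gamma$, $\gamma>1$, lying above the ground $\{x_3=0\}$ under constant gravity $g>0$. The compressible primitive equations describe such a gas in hydrostatic balance,
\[
\partial_{x_3}\rho^\gamma=-g\rho .
\]
This relation makes $\rho^{\gamma-1}$ an affine function of $x_3$. The gas therefore meets the vacuum at a finite height $x_3=Z(\vec x_h,t)$, where the square of the sound speed vanishes to first order. This behavior is called physical vacuum. For the compressible Euler equations, see T.-P. Liu \cite{Liu} for the difficulties it causes, and \cite{CS,JM} for local well-posedness.

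The mathematical theory of the primitive equations of the atmosphere begins with Lions, Temam, and Wang \cite{LTW}. In a fixed domain, weak solutions of the compressible system are constructed in \cite{LTweak,HM}, and local strong solutions in \cite{LT}. Hieber, Iida, Roy, and Z\"ochling \cite{HIRZ} obtain global strong solutions near equilibria with positive density, using Lagrangian coordinates and maximal regularity. For the free boundary problem with the full physical viscosity and $\gamma=2$, Z\"ochling \cite{Zo} constructs local smooth solutions by a Nash--Moser iteration.

The global theory with physical vacuum is due to Liu, Titi, and Xin \cite{LTX}. They introduced a model in which the viscosity is linearized at the equilibrium and then corrected so that momentum is conserved. For this model they proved global stability for $\gamma>1$ and exponential decay for $\gamma>4/3$. Their proof, the only one we know of, couples estimates of temporal, horizontal, and vertical derivatives in one nonlinear energy. Local existence, uniqueness, and higher regularity each require a further set of estimates.

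The purpose of this paper is to prove the same theorems more simply. There are three points.
\begin{enumerate}
\item No temporal or vertical derivative is needed in the energy. Each nonlinear term of the momentum equation is a product of a factor controlled by the horizontal energy and a factor controlled by the horizontal dissipation. The Galerkin method then gives a global solution directly, without a local theory or a regularization of the density.
\item The same estimate, at order zero, controls the difference of two solutions. Comparing a solution with its translates in time bounds its temporal derivative, so the equations are never differentiated in time.
\item The viscosity does not degenerate at the vacuum. Hence the Poincar\'e inequality needed for decay follows from the fundamental theorem of calculus. Hardy's inequality is not used, and the restriction $\gamma>4/3$ disappears.
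\end{enumerate}

The tools are classical. The cross term that produces dissipation for the height is that of Matsumura and Nishida \cite{MN}. The comparison with time translates comes from nonlinear semigroup theory \cite{Kato,Brezis}, and the passage to the limit in the Galerkin scheme follows Hopf \cite{Hopf}. From \cite{LTX} we keep the elimination of the vertical velocity (see also \cite{LT,HIRZ}), the idea of controlling $\nablah Z$ through the vertically integrated momentum equation, and the use of the equation to estimate vertical derivatives. No estimate from that paper is assumed.

\subsection{The model and its reformulation}

Let $\alpha=1/(\gamma-1)$ and $\T^2=\mathbb R^2/\mathbb Z^2$. In the coordinate $z=1-x_3/Z$, the gas occupies $\Omega=\T^2\times(0,1)$ and the vacuum boundary is $\{z=0\}$. The density is $z^\alpha Z^\alpha$, up to a constant that we absorb in the viscosity coefficients $\mu,\lambda>0$. With the subscript $h$ marking horizontal operators, set
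\[
L_hv:=\mu\deltah v+(\mu+\lambda)\nablah\dvh v,\qquad
B(p,\nablah v):=\mu\,p\cdot\nablah v+(\mu+\lambda)(\dvh v)\,p .
\]
The model of \cite{LTX}, for the height $Z(\vec x_h,t)>0$, the horizontal velocity $v\in\mathbb R^2$, and the transformed vertical velocity $W$, is
\begin{equation}\label{CPE}
\begin{cases}
(\alpha+1)z(Z_t+v\cdot\nablah Z)+zZ(\dvh v+W_z)+\alpha ZW=0,\\
z^\alpha Z^\alpha(v_t+v\cdot\nablah v+Wv_z+g\nablah Z)\\
\qquad\qquad=L_hv+\mu v_{zz}+B(\nablah\log Z,\nablah v),\\
W|_{z=0,1}=0,\qquad v_z|_{z=0,1}=0 .
\end{cases}
\end{equation}
The equilibrium is $(Z,v)=(1,0)$.

We work with the unknown $U:=(q,v)$, where $q:=\log Z$, and write
\[
w:=z^\alpha W,\qquad m:=\frac1{\alpha+1},\qquad \av f:=\frac1m\int_0^1z^\alpha f\,dz .
\]
Multiplied by $z^{\alpha-1}/Z$, the first equation of \eqref{CPE} becomes
\begin{equation}\label{continuity}
(\alpha+1)z^\alpha(q_t+v\cdot\nablah q)+z^\alpha\dvh v+w_z=0 .
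\end{equation}
Its integral over $z\in(0,1)$ is the first equation of \eqref{sys}, below. Eliminating $q_t$ between the two gives
\begin{equation}\label{w}
w=-\int_0^z\xi^\alpha\bigl(\dvh\tilde v+(\alpha+1)\,\tilde v\cdot\nablah q\bigr)\,d\xi,
\qquad \tilde v:=v-\av v .
\end{equation}
Next we divide the momentum equation by $Z^\alpha$, which does not depend on $z$. The result is
\begin{equation}\label{sys}
\begin{cases}
q_t+\av v\cdot\nablah q+m\,\dvh\av v=0,\\
z^\alpha(v_t+g\nablah q)-L_hv-\mu v_{zz}=F(U)+\dz G(U),\\
(\mu v_z+G(U))|_{z=0,1}=0,
\end{cases}
\end{equation}
where $\theta:=e^{-\alpha q}-1$, $w$ is given by \eqref{w}, and
\begin{equation}\label{FG}
\begin{aligned}
F(U)&:=\theta L_hv-\alpha^{-1}B(\nablah\theta,\nablah v)-z^\alpha v\cdot\nablah v-wv_z-gz^\alpha(e^q-1)\nablah q,\\
G(U)&:=\mu\theta v_z .
\end{aligned}
\end{equation}
These steps are reversible. In particular, $W=z^{-\alpha}w$ vanishes at $z=1$ because $\av{\tilde v}=0$, and at $z=0$ because $(\xi/z)^\alpha\le1$ in \eqref{w}.

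\bigskip

Section \ref{sec:prelim} contains the notation and the main theorems. The two estimates on which everything rests are proved in section \ref{sec:apriori}, and section \ref{sec:wp} deduces existence and uniqueness from them. Temporal and vertical derivatives are treated in section \ref{sec:reg}. Section \ref{sec:decay} completes the proofs of the theorems, and section \ref{sec:noncons} covers the model without the momentum correction.

\section{Preliminaries and main theorems}\label{sec:prelim}

\subsection{Notations and elementary inequalities}

We write $A\lesssim A'$ if $A\le CA'$, where $C$ depends only on $\alpha,g,\mu,\lambda$. Any further dependence of a constant is shown by a subscript. Integrals $\int\cdot\idx$ are over $\Omega$, and $\nabla=(\nablah,\dz)$. With $\Lambda:=(1-\deltah)^{1/2}$, let
\[
|f|_s:=\|\Lambda^sf\|_{L^2(\T^2)},\qquad \|f\|_s:=\|\Lambda^sf\|_{L^2(\Omega)},
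\]
and let $(\cdot,\cdot)_s$ be the inner product of $\|\cdot\|_s$. Thus \emph{the index $s$ counts horizontal derivatives only}, and $\|f\|_s^2=\|f\|_{s-1}^2+\|\nablah f\|_{s-1}^2$. Functions on $\T^2$ are regarded as $z$-independent functions on $\Omega$, for which the two norms agree. The weighted mean and the fluctuation of $f$ are
\[
\Pi f:=\int_{\T^2}\av f\,d\vec x_h,\qquad f^\perp:=f-\Pi f .
\]

\begin{lemma}\label{lm:elem}
For functions on $\Omega$ and every integer $s$,
\begin{equation}\label{poincare}
\sup_z|f|_s\lesssim\|z^{\alpha/2}f\|_s+\|f_z\|_s,\qquad \|f^\perp\|_{s+1}\lesssim\|\nabla f\|_s .
\end{equation}
For functions on $\T^2$,
\begin{align}
|f\varphi|_{s-1}&\lesssim|f|_2\,|\varphi|_{s-1}, && s=0,1,2,3,\label{prod1}\\
|f\varphi|_{s-1}&\lesssim|f|_s\,|\varphi|_1, && s=0,1,2,\label{prod2}\\
|(b\cdot\nablah r,r^\perp)_s|&\lesssim|b|_3\,|\nablah r|_{s-1}^2, && s=0,1,2,3.\label{transport}
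\end{align}
\end{lemma}

\begin{proof}
The fundamental theorem of calculus gives $|f(z)-f(z')|_s\le\|f_z\|_s$. Averaging in $z'$ yields $|f(z)-\av f|_s\le\|f_z\|_s$. Moreover $|\av f|_s\lesssim\|z^{\alpha/2}f\|_s$ by the Cauchy--Schwarz inequality, and $|\av f-\Pi f|_s\lesssim\|\nablah f\|_s$ by Fourier series. This proves \eqref{poincare}.

For $s\ge1$, \eqref{prod1} and \eqref{prod2} follow from the Leibniz rule and the embeddings $H^2(\T^2)\subset L^\infty$ and $H^1(\T^2)\subset L^4$. By duality, their cases $s=0$ are $|f\varphi|_1\lesssim|f|_2|\varphi|_1$ and $|f\varphi|_0\lesssim|f|_1|\varphi|_1$, which have just been proved.

In \eqref{transport} we may assume $r=r^\perp$, so that $|r|_s\lesssim|\nablah r|_{s-1}$. The inner product is a linear combination of the integrals $\int\partial_h^\nu(b\cdot\nablah r)\,\partial_h^\nu r\idx$ with $|\nu|\le s$. The term with no derivative on $b$ equals $-\frac12\int(\dvh b)|\partial_h^\nu r|^2\idx$. The other terms pair $\partial_h^\nu r$ with products $\nablah^jb\,\nablah^kr$, where $1\le j\le3$ and $j+k\le s+1$. These products are bounded in $L^2$ by $C|b|_3|r|_s$, using $L^\infty\times L^2$, $L^4\times L^4$, and $L^2\times L^\infty$ for $j=1,2,3$, respectively.
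\end{proof}

\subsection{Energy and dissipation functionals}

The theorems are stated with the functionals of \cite{LTX}, which are, up to equivalent norms,
\begin{align*}
\mathcal E(t):={}&\|z^{\alpha/2}v\|_2^2+\|z^{\alpha/2}v_t\|_0^2+\|z^{\alpha/2}v_z\|_1^2+\|v\|_{H^1}^2+|Z-1|_2^2+|Z_t|_0^2,\\
\mathcal D(t):={}&|Z-1|_2^2+|Z_t|_0^2+\|\nabla v\|_{H^1}^2+\|\nablah v\|_{H^2}^2+\|z^{\alpha/2}v_t\|_0^2+\|\nabla v_t\|_0^2 .
\end{align*}
Here $\|\cdot\|_{H^k}$ is the full Sobolev norm on $\Omega$. Given data $(Z_0,v_0)$, let $(Z_1,v_1)$ be the values of $(Z_t,v_t)$ that the equations prescribe at $t=0$. The initial energy $\mathcal E_0$ is $\mathcal E$ evaluated on $(Z_0,v_0,Z_1,v_1)$.

The proofs use simpler functionals. For a pair $V=(r,u)$, with $r:\T^2\to\mathbb R$ and $u:\Omega\to\mathbb R^2$, define
\[
E_s(V)^2:=g|r|_s^2+\|z^{\alpha/2}u\|_s^2,\qquad D_s(V)^2:=|\nablah r|_{s-1}^2+\|\nabla u\|_s^2 .
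\]
Then $E_s(V)^2=E_0(\Pi V)^2+E_s(V^\perp)^2$, and \eqref{poincare} gives
\begin{equation}\label{coercive}
E_s(V^\perp)+\|u^\perp\|_{s+1}\lesssim D_s(V).
\end{equation}
For time dependent pairs and $0\le T\le\infty$, put
\[
X_s(V;T):=\sup_{[0,T]}\bigl(E_s(V)+e^{\kappa t}E_s(V^\perp)\bigr)+\|e^{\kappa t}D_s(V)\|_{L^2(0,T)},
\]
with an essential supremum if $V$ is defined only almost everywhere. The constant $\kappa>0$ is fixed in Proposition \ref{prop:linear}, below.

\subsection{Main theorems}

A \emph{strong solution} is a pair $(Z,v)$ that satisfies \eqref{CPE} almost everywhere, with the boundary conditions in the sense of traces, and such that on every bounded time interval $\inf Z>0$ and
\[
Z,\ v\in L^\infty_tH^2,\qquad \nablah v\in L^2_tH^2,\qquad Z_t,\ z^{\alpha/2}v_t\in L^2_tL^2 .
\]

\begin{theorem}[Global Stability]\label{thm:global}
Let $\alpha>0$. There is $\varepsilon>0$ such that the following holds for all $(Z_0,v_0)\in H^2(\T^2)\times H^2(\Omega)$ with
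\[
\dz v_0|_{z=0,1}=0,\qquad \int Z_0^{\alpha+1}\idx=1,\qquad \mathcal E_0<\varepsilon .
\]
{\par\noindent\bf I.} System \eqref{CPE} has a unique global strong solution with these data. It satisfies
\begin{gather}
\sup_{t\ge0}\bigl(\mathcal E(t)+\|v(t)\|_{H^2}^2\bigr)+\int_0^\infty\mathcal D(t)\,dt\le C\mathcal E_0,\label{main1}\\
\int_0^\infty\|z^\beta v_{zzz}\|_0^2\,dt\le C_\beta\,\mathcal E_0\qquad\text{if }\beta\ge0\text{ and }\beta>\tfrac12-\alpha .\label{main2}
\end{gather}
In particular, $\beta=1/2$ is always allowed, and $\beta=0$ is allowed if $\gamma<3$.
{\par\noindent\bf II.} If moreover $K:=\|z^{\alpha/2}\nablah^3v_0\|_0^2+|\nablah^3Z_0|_0^2<\infty$, then
\begin{equation}\label{main3}
\begin{aligned}
&\sup_{t\ge0}\bigl(\|z^{\alpha/2}\nablah^3v\|_0^2+|\nablah^3Z|_0^2+\|Z_t\|_{L^\infty}^2+\|\nablah Z\|_{L^\infty}^2\bigr)\\
&\qquad+\int_0^\infty\|\nabla\nablah^3v\|_0^2\,dt\le C(K+\mathcal E_0).
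\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The solution is constructed in Proposition \ref{prop:exist}. It is unique by Proposition \ref{prop:unique}, and strong by Propositions \ref{prop:time} and \ref{prop:vertical}. The estimates are proved in Propositions \ref{prop:decay} and \ref{prop:higher}.
\end{proof}

\begin{theorem}[Asymptotic Stability]\label{thm:decay}
For every $\alpha>0$, the solution of Theorem \ref{thm:global} satisfies, for all $t\ge0$,
\begin{equation}\label{main4}
|Z-1|_2^2+|Z_t|_0^2+\|v-v_\infty\|_{H^2}^2+\|z^{\alpha/2}v_t\|_0^2\le Ce^{-2\kappa t}\mathcal E_0,
\end{equation}
where
\begin{equation}\label{vinfty}
v_\infty=(\alpha+1)\int z^\alpha Z_0^{\alpha+1}v_0\idx .
\end{equation}
In particular, if the initial momentum \eqref{vinfty} vanishes, then $\mathcal E(t)\le Ce^{-2\kappa t}\mathcal E_0$ and $|Z-1|+|v|\le Ce^{-\kappa t}\mathcal E_0^{1/2}$ on $\Omega$.
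\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
See Proposition \ref{prop:decay}. The last assertion uses the embedding $H^2(\Omega)\subset L^\infty(\Omega)$.
\end{proof}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{LTX}. There the decay is proved for $\alpha<3$, and the constant in \eqref{main3} depends on the length of the time interval. The condition $W_0|_{z=0,1}=0$ imposed there is automatic, by \eqref{w}.

One entry in the regularity list of \cite[Theorem 1]{LTX} is printed as $\nablah v\in L^\infty(0,\infty;H^2)$. This is a misprint for $L^2(0,\infty;H^2)$, which is what the estimates stated there give. Indeed, an $L^\infty$ bound would force $\nablah v_0\in H^2$. But take $Z_0=1$ and $v_0=\delta(\chi(z)\varphi(x_2),0)$, with $0\ne\chi\in C_c^\infty(0,1)$ and $\varphi\in H^2(\T)\setminus H^3(\T)$. Then $Z_1=0$ and $v_1=\mu z^{-\alpha}\Delta v_0$, so these data satisfy the hypotheses for small $\delta>0$.
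\end{remark}

\section{\emph{A priori} estimates}\label{sec:apriori}

\subsection{The nonlinear terms}

Let $N(U):=(F(U),G(U),\nablah G(U))$, so that
\[
\|N(U)\|_{s-1}^2=\|F(U)\|_{s-1}^2+\|G(U)\|_s^2 .
\]

\begin{lemma}\label{lm:nonlinear}
Let $M\ge1$ and $E_2(U)\le M$. Then
\begin{align}
\|N(U)\|_{s-1}&\le C_ME_2(U)D_s(U),\qquad s=0,1,2,\label{N1}\\
\|N(U)\|_2&\le C_M\bigl(E_2(U)D_3(U)+E_3(U)D_2(U)\bigr).\label{N2}
\end{align}
If also $E_2(U^*)\le1$, then, with $V=U-U^*$ and $C$ independent of $M$,
\begin{equation}\label{N3}
\|N(U)-N(U^*)\|_{-1}\le CE_2(U^*)D_0(V)+C_MD_2(U)E_0(V).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{FG}, each component of $N(U)$ is a linear combination of products $P(U)Q(U)$, with both factors taken from one row of the following table. The table also defines norms $[P]_s$ and $[Q]_s$, in which $H^s=H^s(\T^2)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c||c|c}
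P(U)&[P]_s&Q(U)&[Q]_s\\ \hline
\theta,\ \ e^q-1&L^\infty_zH^s&\nabla\nablah v,\ \ v_z,\ \ z^\alpha\nablah q&L^2_zH^{s-1}\\
\nablah\theta,\ \ w&L^\infty_zH^{s-1}&\nabla v&L^2_zH^s\\
z^\alpha v&L^2_zH^s&\nablah v&L^\infty_zH^{s-1}
\end{array}
\]
Every row pairs $L^\infty_z$ with $L^2_z$, and $H^s$ with $H^{s-1}$. Hence \eqref{prod1} and \eqref{prod2} give
\begin{equation}\label{PQ}
\begin{aligned}
\|PQ\|_{s-1}&\lesssim\min\{[P]_2[Q]_s,\ [P]_s[Q]_2\},\qquad s=0,1,2,\\
\|PQ\|_2&\lesssim[P]_2[Q]_3+[P]_3[Q]_2 .
\end{aligned}
\end{equation}
We claim that, for $s=0,1,2,3$,
\begin{equation}\label{factors}
\begin{gathered}
{}[Q(U)]_s\lesssim D_s(U),\qquad [P(U)]_s\le C_ME_s(U),\\
{}[P(U)-P(U^*)]_0\le C_ME_0(V).
\end{gathered}
\end{equation}
The bounds on $Q$ follow from the definition of $D_s$, together with \eqref{poincare} in the last row. The bounds on $z^\alpha v$ are clear.

For $c\in\{\pm1,\pm\alpha\}$ we have $|e^{cq}|_2\le C_M$, since $H^2(\T^2)$ is an algebra. Thus $|\nablah e^{cq}|_{s-1}\le C_M|q|_s$ by \eqref{prod1}. The mean value theorem gives $|e^{cq}-e^{cq^*}|_0\le C_M|q-q^*|_0$, and in particular $|e^{cq}-1|_0\le C_M|q|_0$. This settles $\theta$, $\nablah\theta$, and $e^q-1$.

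Finally, write $V=(r,u)$. By \eqref{w}, \eqref{prod1}, and \eqref{prod2},
\begin{align}
\sup_z|w|_{s-1}&\le\|w_z\|_{s-1}\lesssim\|z^{\alpha/2}v\|_s+\|z^{\alpha/2}v\|_2|\nablah q|_{s-1},\label{wbound}\\
\sup_z|w-w^*|_{-1}&\lesssim\|z^{\alpha/2}u\|_0\bigl(1+|\nablah q|_1\bigr)+\|z^{\alpha/2}v^*\|_2|\nablah r|_{-1}.\notag
\end{align}
This proves \eqref{factors}, and \eqref{N1}, \eqref{N2} follow from \eqref{PQ}.

Since $Q$ is linear,
\begin{equation}\label{split}
P(U)Q(U)-P(U^*)Q(U^*)=P(U^*)Q(V)+\bigl(P(U)-P(U^*)\bigr)Q(U).
\end{equation}
In the norm $\|\cdot\|_{-1}$, the two terms are bounded by $C[P(U^*)]_2[Q(V)]_0$ and $C[P(U)-P(U^*)]_0[Q(U)]_2$. This gives \eqref{N3}.
\end{proof}

\subsection{The linear estimate}

Let $\HH$ be the Hilbert space of pairs with norm $E_0$, and let $\VV:=L^2(\T^2)\times H^1(\Omega)$, which is densely embedded in $\HH$. We recall the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}: if $V\in L^2(0,T;\VV)$ and $V_t\in L^2(0,T;\VV')$, then $V\in C([0,T];\HH)$ and $\frac d{dt}E_0(V)^2=2\ip{V_t}{V}$. Here the inner product is extended to the duality between $\VV'$ and $\VV$. By polarization, the product rule holds for any two such functions.

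Let $\VV_n\subset\VV$ consist of the pairs whose components are trigonometric polynomials of degree at most $n$ in $\vec x_h$ and, for the velocity, polynomials of degree at most $n$ in $z$. The union of these spaces is dense in $\VV$. The $\HH$-orthogonal projection $\pi_n$ onto $\VV_n$ commutes with $\Lambda$.

For $V=(r,u)$ and test pairs $\Phi=(\psi,\phi)$, consider the linear problem
\begin{equation}\label{weak}
\begin{aligned}
&\ip{V_t}{\Phi}+g\int z^\alpha\bigl(\nablah r\cdot\phi+\psi\,\dvh u\bigr)\idx\\
&\qquad+\int\bigl(\mu\nabla u:\nabla\phi+(\mu+\lambda)\,\dvh u\,\dvh\phi\bigr)\idx\\
&\quad=\int\bigl(g(f-b\cdot\nablah r)\psi+F\cdot\phi-G\cdot\phi_z\bigr)\idx+\ip S\Phi .
\end{aligned}
\end{equation}
Here $b$ and $f$ are independent of $z$, and $S\in\HH$ is independent of $t$. The weak form of \eqref{sys} is \eqref{weak} with $S=0$ and
\begin{equation}\label{choice}
V=U,\qquad b=\av v,\qquad f=0,\qquad F=F(U),\qquad G=G(U).
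\end{equation}

\begin{proposition}\label{prop:linear}
There is $\kappa>0$, depending only on $\alpha,g,\mu,\lambda$, with the following property. Let $T<\infty$, and assume either that
\begin{itemize}
\item[a)] $s\in\{2,3\}$, $V\in C^1([0,T];\VV_n)$, and \eqref{weak} holds for all $\Phi\in\VV_n$; or that
\item[b)] $s=0$, $V\in L^2(0,T;\VV)$, $V_t\in L^2(0,T;\VV')$, $r\in L^\infty(0,T;H^1)$, and \eqref{weak} holds for all $\Phi\in\VV$.
\end{itemize}
Set $R_s:=|f|_s+\|F\|_{s-1}+\|G\|_s+|b|_3|\nablah r|_{s-1}$. Then
\begin{equation}\label{linear}
X_s(V;T)\lesssim E_s(V(0))+\|e^{\kappa t}R_s\|_{L^2(0,T)}+Te^{\kappa T}E_s(S).
\end{equation}
\end{proposition}

\begin{proof}
Write $E=E_s(V^\perp)$, $D=D_s(V)$, $R=R_s$, and $\sigma=E_s(S)$. We make three choices of $\Phi$, each admissible in both cases.

First take $\Phi=\Lambda^{2s}V^\perp$. The first integral in \eqref{weak} vanishes after a horizontal integration by parts. Since $|(F,u^\perp)_s|\le\|F\|_{s-1}\|u^\perp\|_{s+1}$, inequalities \eqref{transport} and \eqref{coercive} give
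\begin{equation}\label{step1}
\frac12\frac d{dt}E^2+\mu\|\nabla u\|_s^2\lesssim RD+\sigma E .
\end{equation}

Next let $I:=(z^\alpha u,\nablah r)_{s-1}=(z^\alpha u^\perp,\nablah r)_{s-1}$, so that $|I|\lesssim E^2$. Then $\frac d{dt}I=\ip{V_t}{\Phi}$ for
\[
\Phi=\Lambda^{2s-2}\Bigl(-\frac mg\,\dvh\av u,\ \nablah r\Bigr).
\]
This pair is independent of $z$, so \eqref{weak} becomes
\begin{align*}
\frac d{dt}I+gm|\nablah r|_{s-1}^2={}&(L_hu+F,\nablah r)_{s-1}+m^2|\dvh\av u|_{s-1}^2\\
&-m(f-b\cdot\nablah r,\dvh\av u)_{s-1}+\ip S\Phi .
\end{align*}
By \eqref{prod1}, $|b\cdot\nablah r|_{s-1}\lesssim R$. Therefore
\begin{equation}\label{step2}
\frac d{dt}I+gm|\nablah r|_{s-1}^2\lesssim\|\nabla u\|_sD+RD+\sigma E .
\end{equation}

Put $\mathcal L:=\frac12E^2+\delta I$. For a small fixed $\delta>0$, $\mathcal L$ is comparable to $E^2$. Adding $\delta$ times \eqref{step2} to \eqref{step1} and using Young's inequality, we find $c>0$ such that
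\[
\frac d{dt}\mathcal L+2cD^2\lesssim R^2+\sigma E .
\]
By \eqref{coercive} we can fix $\kappa>0$ such that $2\kappa\mathcal L\le cD^2$ for all three values of $s$. We multiply by $e^{2\kappa t}$ and integrate. For $Y:=\sup_{[0,T]}e^{\kappa t}E+\|e^{\kappa t}D\|_{L^2(0,T)}$, this gives
\[
Y^2\lesssim E(0)^2+\|e^{\kappa t}R\|_{L^2(0,T)}^2+Te^{\kappa T}\sigma\,Y .
\]
Hence $Y$ is bounded by the right-hand side of \eqref{linear}.

Finally, constant pairs $\Phi$ give $|\frac d{dt}\Pi V|\lesssim R+\sigma$. Since $\|R\|_{L^1(0,T)}\lesssim\|e^{\kappa t}R\|_{L^2(0,T)}$, the same bound holds for $\sup_{[0,T]}|\Pi V|$.
\end{proof}

\section{Global well-posedness}\label{sec:wp}

We call $U$ a \emph{weak solution with source $S$} on $[0,T]$ if $U\in L^2(0,T;\VV)$, $E_2(U)\in L^\infty(0,T)$, and \eqref{weak}, \eqref{choice} hold for all $\Phi\in\VV$. In that case $U_t\in L^2(0,T;\VV')$ by \eqref{N1}, and so $U\in C([0,T];\HH)$.

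If moreover $S=0$ and $D_2(U)\in L^2(0,T)$, we call $U$ a \emph{tangential solution}. Every strong solution of \eqref{CPE} defines a tangential solution.

\subsection{Existence}

\begin{proposition}\label{prop:exist}
If $E_2(U_0)$ is small enough, there is a global tangential solution with $U(0)=U_0$ and
\begin{equation}\label{Xs}
X_s(U;\infty)\lesssim E_s(U_0),\qquad s=2,3 .
\end{equation}
\end{proposition}

\begin{proof}
Let $U_n(t)\in\VV_n$ solve \eqref{weak}, \eqref{choice} for all $\Phi\in\VV_n$, with $S=0$ and $U_n(0)=\pi_nU_0$. This is a smooth system of ordinary differential equations. Omitting the argument $U_n$, we have $|\av{v_n}|_3\lesssim E_2+D_2$ and $|\nablah q_n|_{s-1}\lesssim\min\{E_s,D_s\}$. With Lemma \ref{lm:nonlinear}, this gives
\[
R_s\lesssim E_2D_s+E_sD_2,\qquad s=2,3,
\]
as long as $E_2\le1$. By Proposition \ref{prop:linear}, there is $C_0\ge2$ such that $X_s=X_s(U_n;T)$ satisfies
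\[
X_s\le C_0\bigl(E_s(U_0)+X_2X_s\bigr)\qquad\text{whenever }X_2\le1 .
\]
Assume $8C_0^2E_2(U_0)\le1$. If $X_2\le1/(2C_0)$, then $X_s\le2C_0E_s(U_0)$, and in particular $X_2\le1/(4C_0)$. Now $X_2$ is continuous in $T$ and is at most $2E_2(U_0)$ for $T=0$. Hence these bounds hold on the whole interval of existence, which is therefore $[0,\infty)$. This is \eqref{Xs} for $U_n$.

We pass to the limit. For fixed $\Phi\in\VV_k$, the functions $\ip{U_n(t)}{\Phi}$, $n\ge k$, are bounded in $H^1(0,T)$ for every $T$, by \eqref{weak} and \eqref{N1}. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence and a weakly continuous $U$ such that $U_n(t)\rightharpoonup U(t)$ in $\HH$ for every $t$. Thus $U(0)=U_0$, and \eqref{Xs} follows by lower semicontinuity.

The sequence is also bounded in $L^2(0,T;H^1(\T^2)\times H^1(\Omega))$. This product space embeds compactly in $\HH$, so $(1-\pi_k)U_n\to0$ in $L^2(0,T;\HH)$ as $k\to\infty$, uniformly in $n$. Consequently
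\[
U_n\to U\ \text{ in }L^2(0,T;\HH),\qquad U_n\rightharpoonup U\ \text{ in }L^2(0,T;H^1\times H^1).
\]
This suffices for the linear terms and for $\av{v_n}\cdot\nablah q_n$. For the other terms, use \eqref{split} with $(U_n,U)$ in place of $(U,U^*)$. The first summand is a bounded linear function of $U_n-U$, so it tends weakly to zero. The second is bounded in $\|\cdot\|_{-1}$ by $CE_0(U_n-U)D_2(U_n)$, which tends to zero in $L^1(0,T)$. Hence $U$ satisfies \eqref{weak}, \eqref{choice} for $\Phi\in\bigcup_k\VV_k$, and by density for all $\Phi\in\VV$.
\end{proof}

\subsection{Comparison and uniqueness}

\begin{lemma}\label{lm:compare}
There is $\varepsilon_1\in(0,1)$, and for each $M\ge1$ there is $\eta_M>0$, with the following property. On $[0,T]$, let $U$ be a tangential solution with $E_2(U)\le M$, and let $U^*$ be a weak solution with source $S$ and $E_2(U^*)\le\varepsilon_1$. Suppose that
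\begin{equation}\label{small}
\|e^{\kappa t}d\|_{L^2(0,T)}\le\eta_M,\qquad\text{where }d:=D_2(U)+|\nablah q^*|_1 .
\end{equation}
Then
\[
X_0(U-U^*;T)\lesssim E_0\bigl(U(0)-U^*(0)\bigr)+Te^{\kappa T}E_0(S).
\]
\end{lemma}

\begin{proof}
The difference $V=(r,u)=U-U^*$ satisfies \eqref{weak} with source $-S$ and
\[
b=\av v,\quad f=-\av u\cdot\nablah q^*,\quad F=F(U)-F(U^*),\quad G=G(U)-G(U^*).
\]
By \eqref{prod2},
\[
|f|_0\lesssim\bigl(D_0(V)+E_0(V)\bigr)|\nablah q^*|_1\lesssim\varepsilon_1D_0(V)+d\,E_0(V).
\]
Next, $|b|_3\lesssim|\Pi v|+D_2(U)\lesssim\varepsilon_1+E_0(V)+d$. The factor $|\nablah r|_{-1}$ is bounded by a constant times each of $D_0(V)$, $d$, and $E_0(V)$. Using these three bounds in turn for the three terms, and adding \eqref{N3}, we obtain
\[
R_0\le C\varepsilon_1D_0(V)+C_M\,d\,E_0(V).
\]
Thus $\|e^{\kappa t}R_0\|_{L^2(0,T)}\le(C\varepsilon_1+C_M\eta_M)X_0(V;T)$. Since $X_0(V;T)$ is finite, this term is absorbed in \eqref{linear} when $\varepsilon_1$ and $\eta_M$ are small.
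\end{proof}

\begin{proposition}\label{prop:unique}
If $E_2(U_0)$ is small enough, every tangential solution with initial value $U_0$ coincides with the one given by Proposition \ref{prop:exist}.
\end{proposition}

\begin{proof}
Let $U^*$ be the solution of Proposition \ref{prop:exist}, so that $E_2(U^*)\le\varepsilon_1$. Let $U$ be another one on $[0,T]$, with $E_2(U)\le M$. Since $d\in L^2(0,T)$, we can divide $[0,T]$ into finitely many intervals on each of which \eqref{small} holds, with time counted from the left endpoint. Lemma \ref{lm:compare} with $S=0$ gives $U=U^*$ on these intervals in succession.
\end{proof}

\section{Regularity up to the vacuum boundary}\label{sec:reg}

From now on, the data are those of Theorem \ref{thm:global} and $\varepsilon$ is small. Set $U_0:=(\log Z_0,v_0)$ and $U_1:=(Z_1/Z_0,v_1)$. Expanding the logarithm in the algebra $H^2(\T^2)$ shows that
\begin{equation}\label{data}
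E_2(U_0)+E_0(U_1)\lesssim\mathcal E_0^{1/2}.
\end{equation}
Let $U$ be the solution given by Proposition \ref{prop:exist}, and let $Z=e^q$.

\subsection{The temporal derivative}

\begin{proposition}\label{prop:time}
One has $X_0(U_t;\infty)\lesssim E_0(U_1)$.
\end{proposition}

\begin{proof}
Let $0<\tau\le1$. We apply Lemma \ref{lm:compare} twice with $M=1$. Both times, its smallness hypotheses follow from \eqref{Xs} and \eqref{data}.

By the definition of $U_1$ and the condition $\dz v_0|_{z=0,1}=0$, the time independent pair $U^*\equiv U_0$ is a weak solution with source $-U_1$. The lemma does not require $D_2(U^*)$ to be finite. Applied on $[0,\tau]$, it gives
\[
E_0(U(\tau)-U_0)\lesssim\tau E_0(U_1).
\]
Now take $U^*=U(\cdot+\tau)$ and $S=0$, and let $T\to\infty$. Then
\[
X_0\bigl(U(\cdot+\tau)-U;\infty\bigr)\lesssim E_0(U(\tau)-U_0)\lesssim\tau E_0(U_1).
\]
It remains to divide by $\tau$, let $\tau\to0$, and use weak lower semicontinuity.
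\end{proof}

To record what is known so far, put
\[
\mathfrak e(t):=E_2(U^\perp)+E_0(U_t^\perp),\qquad \mathfrak d(t):=D_2(U)+D_0(U_t).
\]
Then $\mathfrak e\lesssim\mathfrak d$ by \eqref{coercive}. By \eqref{Xs}, \eqref{data}, and Proposition \ref{prop:time},
\begin{equation}\label{known}
\|E_2(U)+e^{\kappa t}\mathfrak e\|_{L^\infty(0,\infty)}+\|e^{\kappa t}\mathfrak d\|_{L^2(0,\infty)}\lesssim\mathcal E_0^{1/2}.
\end{equation}

\subsection{The vertical derivatives}

\begin{proposition}\label{prop:vertical}
The pair $(Z,v)$ is a strong solution of \eqref{CPE}. For almost every $t$, and for $\beta$ as in \eqref{main2},
\begin{gather}
\|v^\perp\|_{H^2}+E_0(U_t)\lesssim\mathfrak e,\qquad \|\nablah v\|_{H^2}+\|v_t\|_{H^1}\lesssim\mathfrak d,\label{vert1}\\
\|z^\beta v_{zzz}\|_0\le C_\beta\,\mathfrak d .\label{vert2}
\end{gather}
\end{proposition}

\begin{proof}
Fix a time at which \eqref{weak} holds, $\mathfrak d<\infty$, and $E_2(U)+\mathfrak e\lesssim\mathcal E_0^{1/2}$. Take $\Phi=(0,\Lambda^2v^\perp)\in\VV$. Only $U_t^\perp$ contributes to $\ip{U_t}{\Phi}$, and $\|v^\perp\|_2\lesssim\|\nabla v\|_1$ by \eqref{poincare}. Hence
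\[
\|\nabla v\|_1^2\lesssim\bigl(\mathfrak e+\|N(U)\|_0\bigr)\|\nabla v\|_1 .
\]
By \eqref{N1}, $D_1(U)\lesssim\mathfrak e+E_2(U)D_1(U)$, and so $D_1(U)\lesssim\mathfrak e$. Constant pairs $\Phi$ give $|\Pi U_t|\lesssim D_1(U)$. Therefore $E_0(U_t)\lesssim\mathfrak e$ and, by \eqref{poincare}, $\|v_t\|_{H^1}\lesssim\mathfrak d$.

Since $\mu v_z+G(U)=\mu e^{-\alpha q}v_z$, the second equation of \eqref{sys} says that
\[
\mu v_{zz}=e^{\alpha q}\bigl(z^\alpha(v_t+g\nablah q)-L_hv-F(U)\bigr)
\]
in the sense of distributions. By \eqref{prod1} and \eqref{N1},
\[
\|v_{zz}\|_j\lesssim\|z^\alpha v_t\|_j+D_{j+1}(U),\qquad j=0,1 .
\]
This completes \eqref{vert1}. Integrating by parts in \eqref{weak} now gives $v_z|_{z=0,1}=0$. In view of \eqref{known}, $(Z,v)$ is a strong solution, and $\|v\|_{H^2}\lesssim1$.

For \eqref{vert2}, let $J:=v_t+v\cdot\nablah v+g\nablah Z$. Since $H^2(\Omega)$ is an algebra, \eqref{poincare} and \eqref{vert1} give
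\[
\sup_z|J|_0\lesssim\|J\|_0+\|J_z\|_0\lesssim\|v_t\|_{H^1}+\|v\|_{H^2}\|\nablah v\|_{H^2}+|\nablah q|_0\lesssim\mathfrak d .
\]
Differentiating the momentum equation of \eqref{CPE} in $z$ yields
\[
\mu v_{zzz}=\alpha z^{\alpha-1}Z^\alpha J+Z^\alpha\bigl(z^\alpha J_z+w_zv_z+wv_{zz}\bigr)-L_hv_z-B(\nablah q,\nablah v_z).
\]
Both $w$ and $v_z$ vanish at $z=0$, so $\sup_z|w|_1\le\|w_z\|_1$ and $\sup_z|v_z|_1\le\|v_{zz}\|_1$. By \eqref{prod2} and \eqref{wbound}, all terms on the right but the first are therefore bounded in $L^2(\Omega)$ by
\[
C\bigl(\|J_z\|_0+\|w_z\|_1\|v_{zz}\|_1+(1+|\nablah q|_1)\|v_z\|_2\bigr)\lesssim\mathfrak d .
\]
For the first term, $\|z^{\alpha+\beta-1}J\|_0\le\|z^{\alpha+\beta-1}\|_{L^2(0,1)}\sup_z|J|_0\le C_\beta\mathfrak d$, because $\alpha+\beta>1/2$.
\end{proof}

\section{Decay estimates and higher regularity}\label{sec:decay}

It remains to identify the limits of the means and to return to the variable $Z$.

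\begin{proposition}\label{prop:decay}
Estimates \eqref{main1}, \eqref{main2}, and \eqref{main4} hold, with $v_\infty$ given by \eqref{vinfty}.
\end{proposition}

\begin{proof}
Multiplied by $Z^{\alpha+1}$, equation \eqref{continuity} reads
\begin{equation}\label{mass}
\dt(z^\alpha Z^{\alpha+1})+\dvh(z^\alpha Z^{\alpha+1}v)+\dz(Z^{\alpha+1}w)=0 .
\end{equation}
Hence $\int Z^{\alpha+1}\idx=1$ for all $t$, and the continuous function $q(\cdot,t)$ has a zero. It follows that $|\Pi q|\le\|q^\perp\|_{L^\infty}\lesssim|q^\perp|_2$. By \eqref{factors} and \eqref{vert1},
\[
|Z-1|_2+|Z_t|_0+\|v^\perp\|_{H^2}+\|z^{\alpha/2}v_t\|_0\lesssim\mathfrak e,\qquad \mathcal D\lesssim\mathfrak d^2 .
\]
Also $|\Pi v|\lesssim E_2(U)$ and $|\frac d{dt}\Pi v|\lesssim\mathfrak e$. By \eqref{known}, $\Pi v$ has a limit $v_\infty$, and $|\Pi v-v_\infty|\lesssim e^{-\kappa t}\mathcal E_0^{1/2}$. Now \eqref{known} and \eqref{vert2} give \eqref{main1}, \eqref{main2}, and \eqref{main4}, with the pointwise bounds valid for almost every $t$.

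These bounds extend to every $t$ by weak continuity. Indeed, $U$ is continuous in $\HH$ and essentially bounded in $H^2$. It is therefore weakly continuous in $H^2$ and, by compactness, continuous in $H^1\cap L^\infty$. Each factor $P(U)$ in the proof of Lemma \ref{lm:nonlinear} is then continuous in $L^2(\Omega)$, and each $Q(U)$ is weakly continuous there. By \eqref{weak}, $\ip{U_t}{\Phi}$ is continuous for smooth $\Phi$, so $U_t$ is weakly continuous in $\HH$.

To identify $v_\infty$, multiply the momentum equation of \eqref{CPE} by $Z$. The viscous terms become $\mu\,\mathrm{div}(Z\nabla v)+(\mu+\lambda)\nablah(Z\,\dvh v)$, and the pressure term becomes $\frac g{\alpha+2}z^\alpha\nablah Z^{\alpha+2}$. Both have integral zero. With \eqref{mass}, this shows that $\int z^\alpha Z^{\alpha+1}v\idx$ is constant in time. Its limit as $t\to\infty$ is $mv_\infty$, which proves \eqref{vinfty}.
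\end{proof}

\begin{proposition}\label{prop:higher}
If $K<\infty$, then \eqref{main3} holds.
\end{proposition}

\begin{proof}
From $\nablah q_0=e^{-q_0}\nablah Z_0$ and \eqref{prod1}, we get $E_3(U_0)^2\lesssim K+\mathcal E_0$. By \eqref{factors} and the first equation of \eqref{sys}, $|Z-1|_3+|Z_t|_2\lesssim E_3(U)$. Since $H^2(\T^2)\subset L^\infty$, estimate \eqref{main3} follows from \eqref{Xs} with $s=3$.
\end{proof}

\section{The non-conservative system}\label{sec:noncons}

Section 8 of \cite{LTX} considers the variant of \eqref{CPE} in which the viscous terms are $\deltah v+v_{zz}$. This corresponds to $\mu=1$, $\mu+\lambda=0$, and $B$ replaced by zero. Except in the last paragraph of the proof of Proposition \ref{prop:decay}, we used only that $\mu>0$, that $\mu+\lambda\ge0$, and that $B$ is bilinear with constant coefficients. The same proof therefore gives the following result.

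\begin{theorem}[Stability for the Non-conservative System]
For every $\alpha>0$, Theorem \ref{thm:global} holds for this variant, and so does \eqref{main4}, with some constant vector $v_\infty$ satisfying $|v_\infty|\le C\mathcal E_0^{1/2}$.
\end{theorem}

\end{document}
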